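\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sev}{\mathsf{Sev}}
\newcommand{\pt}{\mathrm{pt}}

\title{G\"ottsche's conjecture in the Chow ring\\ of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

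\begin{abstract}
The nodal curves in a general linear system on a smooth projective surface sweep out a cycle in the moduli space of stable curves. We prove that, for sufficiently divisible multiples of an ample class, this cycle is determined up to rational equivalence by four Chern numbers. This holds on every surface and for cycles of every dimension. The proof reduces arbitrary linear systems to pencils, and shows that pencils of high degree lie in the tautological subring of the Chow ring.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface and $L$ a sufficiently ample line bundle, whose curves have arithmetic genus $g$. In a general linear subspace $P\subseteq |L|$ of dimension $k+\delta$, the integral curves with exactly $\delta$ nodes form a locus of dimension $k$, and normalisation maps this locus to $\ca M_{g-\delta}$. Closing up the graph and pushing forward gives the \emph{Severi cycle}
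\[
\Sev_{k,\delta}(S,L)\in \CH_k(\Mbar_{g-\delta}).
\]
A curve on a toric surface is given by two rational functions with prescribed zeros and poles, so in that case the virtual counterpart of the Severi cycle comes from the double-double ramification cycle. Holmes and Schwarz \cite{HS} and Molcho and Ranganathan \cite{MoR} proved that the latter is tautological; see \cite{HMPPS} for a formula and \cite{RU} for the link with toric pairs. Levine and Pandharipande \cite{LP} conjectured that cycles of curves in any target are tautological in cohomology. Much less is known in the Chow ring, where existing methods use a torus action or a degeneration to simple pieces \cite{MR}, and an arbitrary surface has neither. Even for $k=\delta=0$, the results of Pandharipande and Schmitt \cite{PS} concern rational and K3 surfaces.

\subsection{Severi cycles are universal}

G\"ottsche \cite{Go} conjectured that the \emph{degree} of $\Sev_{0,\delta}(S,L)$ is a universal polynomial in $L^2$, $L\cdot K_S$, $K_S^2$ and $c_2(S)$. Algebraic proofs were given by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite{KST}. Our main theorem says that these numbers determine the cycles themselves.

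\begin{theorem}\label{thm:main}
Let $H$ and $H'$ be ample line bundles on smooth complex projective surfaces $S$ and $S'$, with
\[
H^2=H'^2,\quad H\cdot K_S=H'\cdot K_{S'},\quad K_S^2=K_{S'}^2,\quad c_2(S)=c_2(S').
\]
Let $k,\delta\ge0$. Then for all sufficiently divisible $m$ we have
\[
\Sev_{k,\delta}(S,mH)=\Sev_{k,\delta}(S',mH')\quad\text{in }\CH_k(\Mbar_{g-\delta}).
\]
\end{theorem}

The surfaces need not be deformation equivalent or defined over a number field. The statement has content even within one deformation class, since rational equivalence classes usually vary in families. Passing to a multiple is natural here: a ruled surface over any curve $C$ has ample systems of sections, and for these $\Sev_{0,0}$ is the class of the point $[C]$.

\begin{remark}
The theorem is asymptotic. We do not treat every ample class, we do not show that Severi cycles are tautological in general, and we do not settle the conjecture of \cite{LP}.
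\end{remark}

\subsection{Arbitrary conditions on curves}

The nodes play no special role. Let $\ca U_g$ be the connected component containing $\ca M_g$ of the smooth locus of the stack of all proper curves \cite[Moduli of Curves]{St}. Its points include many non-reduced curves. Let $Y$ be a smooth projective variety or a moduli stack of stable curves, and let $\ca F$ be a perfect complex on $\ca U_g\times Y$. If $P\subseteq|L|$ is a linear subspace of dimension $j$ whose members all lie in $\ca U_g$, we set
\[
\langle\ca F\rangle_j(S,L)=\mathrm{pr}_{Y*}\ch(\ca F|_{P\times Y})\in\CH_*(Y).
\]
This does not depend on $P$, because the Chern character extends from the open subset where it is defined to all of $|L|\times Y$. Theorem \ref{thm:main} is deduced from the following.

\begin{theorem}\label{thm:general}
Let $H$ be ample on $S$. There is an integer $a_0>0$ with the following property. Let $A$ be a positive multiple of $a_0H$, let $j\ge0$ and $b\ge j+2$, and let $g$ be the genus of the curves in $|bA|$. Then for all $Y$ and $\ca F$ the class $\langle\ca F\rangle_j(S,bA)$ is defined, and
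\[
\langle\ca F\rangle_j(S,bA)=Q\bigl(K_S^2,c_2(S)\bigr).
\]
Here $Q$ is a polynomial of degree at most $j$ with coefficients in $\CH_*(Y)$, depending only on $\ca F$, $j$, $b$, $A^2$ and $A\cdot K_S$.
\end{theorem}

When $Y$ is a point, this gives universality of the virtual number of curves satisfying any intrinsic condition, local or global. Counts with prescribed singularities were shown to be universal by Li and Tzeng \cite{LT} and by Rennemo \cite{Re}.

\subsection{Pencils of high degree are tautological}

The source of the universality is a result about cycles of dimension one.

\begin{theorem}\label{thm:intro_pencil}
Let $H$ be ample on $S$. For sufficiently divisible $a$, the class of a Lefschetz pencil in $|aH|$ lies in the tautological subring of the Chow ring of the moduli space of stable curves.
\end{theorem}

We need a stronger version, Theorem \ref{thm:pencil}, in which all the base points are marked.

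\subsection{Strategy of proof}

Consider the case $j=2$. We may compute with any plane in $|bA|$, so we choose a pencil $(Y_t)$ in $|A|$ and use the curves
\[
Y_{t_1}+Y_{t_2}+Y_{c_3}+\dots+Y_{c_b},
\]
where $t_1,t_2$ move and the $c_i$ are fixed. Along $t_1=t_2$ these curves are non-reduced, but they are unobstructed and so lie in $\ca U_g$. Each can be rebuilt from the abstract pointed curves $Y_t$ and their jets, without reference to $S$. An excision argument removes the jets, so the answer depends only on the Chow classes of the pencil and of one of its members.

It remains to understand a pencil of high degree. We degenerate it until its members consist of $a$ curves of bounded genus, joined by almost rational configurations of arithmetic genus about $a^2/2$. Up to rational equivalence we can share out this genus, giving each of the $a$ curves long tails.

Finally, long tails make $0$-cycles and suitable $1$-cycles tautological. The nodes of a tail can be moved along the curve until they become the nodes of a plane model, and a plane curve moves linearly to a union of lines. The idea of gaining control by raising the genus is borrowed from Harer stability \cite{Ha1}. The way we move the nodes is related to the nilpotence of algebraically trivial cycles \cite{Vo}, and the last step follows the use of linear systems on rational surfaces in \cite{PS}.

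\subsection{Notation and conventions}

We work over $\bb C$. Chow and homology groups have rational coefficients unless stated otherwise, and we identify those of a Deligne--Mumford stack with those of its coarse space. We write $R_k(\Mbar_{g,n})\subseteq\CH_k(\Mbar_{g,n})$ for the tautological classes. A point is \emph{tautological} if its class lies in $R_0$. Pullbacks of complexes are derived.

In an algebraic family of cycles on a projective variety, the parameters at which the cycle is rationally trivial form a countable union of closed subsets \cite[\S3.1]{Voi}. In particular, a relation which holds on a dense open subset of the base holds everywhere. We refer to this as \emph{specialisation}.

\section{Tautological cycles of dimension at most one}

\subsection{Small components}

We call $(g,n)$ \emph{small} if $g=0$, or if $g=1$ and $n\le10$. A component of a pointed nodal curve, or a vertex of its graph, is small if the genus of its normalisation and the number of special points on it form a small pair. We use two known facts.
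\begin{enumerate}
\item[(T1)] The group $R_0(\Mbar_{g,n})$ is spanned by the class of any one curve with only rational components, and $R_1(\Mbar_{g,n})$ is spanned by the one-dimensional strata \cite{GV1,GV2}.
\item[(T2)] If $(g,n)$ is small, or is $(2,0)$ or $(2,1)$, then every Chow class on $\Mbar_{g,n}$ is tautological, the cycle class map is bijective, and $\CH_*(X)\otimes\CH_*(\Mbar_{g,n})\to\CH_*(X\times\Mbar_{g,n})$ is surjective for all $X$ \cite{Ke,CL}.
\end{enumerate}
We write $o$ for the class of a tautological point, or of a product of such points.

An irreducible curve in $\Mbar_{g,n}$ with generic graph $\Gamma$ is the image under gluing of a map $B\to\prod_v\Mbar_v$, with $B$ a smooth projective curve and $v$ running over the vertices of $\Gamma$. Let $X$ be the product of some of the factors, including all those which are not small, and let $f_X\colon B\to X$ be the projection. By (T2), the class of $B$ in the product has the form
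\begin{equation}\label{eq:split}
f_{X*}[B]\times o+\sum_i z_i\times\gamma_i\times o,
\end{equation}
where $z_i\in\CH_0(X)$ and each $\gamma_i$ is a tautological $1$-cycle on a single small factor. In particular, if every vertex of $\Gamma$ is small then the class of the curve is tautological.

\subsection{Products of families}

\begin{definition}
A map $f\colon B\to\Mbar_{g,n}$ from a smooth projective curve is \emph{tautological} if $f_*[B]$ and all the points $f(b)$ are tautological.
\end{definition}

\begin{lemma}\label{lem:product}
If $f_1,\dots,f_r$ are tautological maps from $B$, then
\[
(f_1,\dots,f_r)_*[B]=\sum_i o\times\dots\times f_{i*}[B]\times\dots\times o.
\]
\end{lemma}
\begin{proof}
All the points $f_1(b)$ have class $o$. By the argument of Bloch and Srinivas \cite{BS}, the graph of $f_1$ therefore has class $o\times[B]+\sum_l\gamma_l\times[b_l]$, for some points $b_l\in B$ and $1$-cycles $\gamma_l$. Projection shows that $\sum\gamma_l=f_{1*}[B]$. Now push forward along $(f_2,\dots,f_r)$ on the second factor and use induction.
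\end{proof}

\subsection{Detection by homology}

\begin{lemma}\label{lem:R1}
The map $R_1(\Mbar_{g,n})\to H_2(\Mbar_{g,n})$ is bijective.
\end{lemma}
\begin{proof}
By \cite{AC}, $H^1$ vanishes and $H^2$ is tautological, so surjectivity follows from hard Lefschetz. We prove injectivity by induction on the dimension. By (T2) we may assume $g\ge1$ and $2g+n\ge6$, and then $H^3_c(\ca M_{g,n})=0$ by \cite{Ha2}. The weight spectral sequence of the boundary therefore shows that
\[
\bigoplus_{|E(\Gamma)|=2}\bigl(H_2(\Mbar_\Gamma)\otimes\det E(\Gamma)\bigr)_{\operatorname{Aut}\Gamma}\to
\bigoplus_{|E(\Gamma)|=1}H_2(\Mbar_\Gamma)_{\operatorname{Aut}\Gamma}\to H_2(\Mbar_{g,n})
\]
is exact, where $\Mbar_\Gamma=\prod_v\Mbar_v$. The same gluing maps define a complex of groups $R_1$. Its first two terms agree with those displayed, by induction, and its last map is surjective by (T1). Injectivity follows.
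\end{proof}

\subsection{Limits of curves on a surface}

Let $C$ be a reduced curve on a smooth projective surface $S$, with points $a_1,\dots,a_n\in C$ that may coincide or be singular. A \emph{limit over} $(C,a_1,\dots,a_n)$ is a stable map to $S$ which is a limit of embeddings of smooth pointed curves, has image cycle $C$, and sends the markings to the $a_i$. We call $(C,a_1,\dots,a_n)$ \emph{mild} if no three of the $a_i$ coincide and the singularities of $C$ are nodes, ordinary cusps, tacnodes or ordinary triple points.

\begin{lemma}\label{lem:limits}
Let $f$ be such a limit, and let $x\in C$ have $r_x$ branches and delta invariant $\delta_x$. Then $f^{-1}(x)$ is either a point, or a connected curve of arithmetic genus $\delta_x-r_x+1$ meeting the rest of the source in $r_x$ points. If $(C,a_1,\dots,a_n)$ is mild, then every component contracted by $f$ is small.
\end{lemma}
\begin{proof}
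Realise the limit over a disc. The total space of the embedded curves is a hypersurface with isolated singularities, hence normal. The total space of the stable maps is birational over it, so the fibres of $f$ are connected. The part of a nearby smooth curve close to $x$ is a Milnor fibre, which has genus $\delta_x-r_x+1$ and $r_x$ boundary circles. This proves the first claim. In the mild case, a positive-dimensional fibre is a stable curve of genus at most $1$ with at most five special points.
\end{proof}

\section{Attaching tails}

For $h\ge1$ choose a curve $T_h\in\Mbar_{h,2}$ with only rational components. Let $\tau^i_h\colon\Mbar_{g,n}\to\Mbar_{g+h,n}$ glue $T_h$ to the $i$th marking, the free marking of $T_h$ becoming the new $i$th marking. We write $\tau_h=\tau_h^1\tau_h^2$, and use the same symbols for pushforwards. On Chow groups these maps are independent of $T_h$, preserve tautological classes, and satisfy $\tau^i_h\tau^i_{h'}=\tau^i_{h+h'}$. So in every statement of this section we are free to increase $h$.

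Throughout the section $B$ is a point or a smooth projective curve. By a \emph{family} $\ca C/B$ we mean a family of irreducible stable curves of genus $g$ with markings $p_1,\dots,p_s$, where $s\ge1$, whose generic fibre is smooth.

\subsection{Plane models and their nodes}

\begin{lemma}\label{lem:model}
Let $\ca C/B$ be a family. For $d\gg0$ there is a morphism $\ca C\to\bb P^2$, given on each fibre by three sections of $\ca O(dp_1)$, such that:
\begin{enumerate}
\item every fibre maps birationally onto a mild curve, and the $p_i$ have distinct images;
\item the image of the generic fibre is nodal, and is smooth at the images of the $p_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Twist $\ca O(dp_1)$ by an ample bundle on $B$, so that global sections surject onto the sections on every fibre. For large $d$ the following conditions on a triple of sections on a smooth fibre have their expected codimension. A base point has codimension $2$, as does the coincidence of the images of two $p_i$. The existence of $r\ge2$ points with a common image has codimension $r-2$. Each order of tangency between their branches adds $1$, and ramification at one of them adds $2$. A ramification point has codimension $1$, and one which is worse than an ordinary cusp has codimension $2$.

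Thus (1) fails in codimension at least $2$ on a smooth fibre. On any one fibre, smooth or not, a general triple satisfies the conditions in both (1) and (2). There are only finitely many singular fibres, so a general global triple works.
\end{proof}

Now let $C$ be a smooth projective curve over an algebraically closed field of characteristic zero, and $p\in C$. Write $e_p$ for the point $\{p,p\}$ of $\Sym^2C$. A nodal plane model of $C$ has a \emph{node cycle} $\nu$, the effective $0$-cycle on $\Sym^2C$ formed by the preimages of its nodes.

\begin{lemma}\label{lem:nodes}
There is an effective $0$-cycle $\rho$ on $\Sym^2C$ with the following property. For every $d$ and every nodal plane model given by three sections generating $\ca O(dp)$, there are $N,N'\ge1$ such that
\[
\nu+\rho+N'e_p\qquad\text{and}\qquad Ne_p
\]
are joined by a chain of rational curves in $\Sym^N(\Sym^2C)$.
\end{lemma}
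It is important that $\rho$ does not depend on $d$.
\begin{proof}
We use integer coefficients. For any effective $0$-cycle $\gamma$ on $\Sym^2C$, Riemann--Roch on a smooth curve containing $e_p$ and the support of $\gamma$ gives an effective $\gamma'$ such that $\gamma+\gamma'$ is linearly equivalent, on that curve, to a positive multiple of $e_p$. In particular every class in $\CH_0(\Sym^2C)/\bb Ze_p$ is effective.

Put $M=\ca O(dp)$, and let $M^{[2]}$ be the rank $2$ bundle on $\Sym^2C$ with fibre $H^0(M|_D)$ at $D$. The node cycle is the degeneracy scheme of $\ca O^3\to M^{[2]}$, so its class is $c_1(M^{[2]})^2-c_2(M^{[2]})$. The section of $M$ with divisor $dp$ induces a section of $M^{[2]}$ vanishing only at $e_p$, so $c_2(M^{[2]})\in\bb Ze_p$. Moreover $c_1(M^{[2]})=dx-\eta$, where $x$ is the curve $p+C$ and $\eta=-c_1(\ca O^{[2]})$. Both $x$ and $\eta$ restrict to the class of $e_p$ on $x$. Hence $\nu\equiv\eta^2$ modulo $\bb Ze_p$.

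Choose an effective $\rho\equiv-\eta^2$. Then $\nu+\rho$ is rationally equivalent to some $N_1e_p$. By \cite[Example 1.6.3]{Fu} there is an effective $\gamma$ such that $\nu+\rho+\gamma$ and $N_1e_p+\gamma$ are joined by a rational curve in the symmetric product. Adding $\gamma'$ to both gives the result.
\end{proof}

\subsection{Gluing configurations of points}\label{sec:gluing}

For a family $\ca C/B$, put $\ca C[n]=B\times_{\Mbar_{g,s}}\Mbar_{g,s+n}$. The positions of the new markings define a map $\epsilon\colon\ca C[n]\to\ca C^n$ to the fibre power over $B$.

\begin{lemma}\label{lem:config}
The map $\epsilon_*$ is bijective on $\CH_0$. On $\CH_1$ it is surjective, and its kernel is spanned by curves contracted by $\epsilon$.
\end{lemma}
\begin{proof}
Every geometric fibre of $\epsilon$ is the image of a product of spaces $\Mbar_{0,l}$, so has $\CH_0=\bb Q$. To a subvariety of $\ca C^n$ assign a subvariety generically finite over it, divided by the degree. For points this is well defined. For curves it is well defined modulo contracted curves, since two choices are equivalent on the generic fibre. It respects rational equivalence, as one sees by pulling back a rational function to a generically finite cover of its domain. This gives the required inverses.
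\end{proof}

Gluing the last $2N$ markings in pairs gives a map $\ca C[n+2N]\to\Mbar_{g+N,s+n}$, invariant under $\mathfrak S_2\wr\mathfrak S_N$. For a cycle class $z$ on the quotient
\[
\ca C^{n+2N}/(\mathfrak S_2\wr\mathfrak S_N)=\ca C^n\times_B\Sym^N_B(\Sym^2_B\ca C),
\]
we write $\Phi(z)$ for the image under gluing of a lift of $z$ to $\ca C[n+2N]$. By Lemma \ref{lem:config} and averaging, $\Phi$ is well defined on $\CH_0$. On $\CH_1$ it is well defined modulo images of curves contracted by $\epsilon$.

Write $e=e_{p_1}$. Adding $N'e$ to the last factor has the effect of applying $\tau^1_{N'}$, because we can lift by placing the $2N'$ new markings on a fixed rational curve at $p_1$.

\subsection{Zero-cycles}

\begin{proposition}\label{prop:points}
For each $(g,n)$ with $n\ge1$ there is an $h$ such that $\tau^1_h$ sends every point of $\Mbar_{g,n}$ to a tautological point.
\end{proposition}
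\begin{proof}
We may assume $g\ge1$. The points for which a given $h$ works form a countable union of closed subsets, so it suffices to find an $h$ for each smooth curve $(C,p_1)$ with further markings $q\in C^{n-1}$.

Take $\rho$ as in Lemma \ref{lem:nodes}, of degree $r$, and a plane model as in Lemma \ref{lem:model} of large degree $d>n+2r$. Then
\[
\tau^1_N[C,p_1,q]=\Phi(q\times Ne)=\tau^1_{N'}\Phi\bigl(q\times(\nu+\rho)\bigr).
\]
The class $\Phi(q\times(\nu+\rho))$ is obtained by gluing $r$ pairs of markings from $\Phi(z\times\nu)$, for a point $z\in C^{n-1+2r}$. Moving $z$ in its rational equivalence class, we may assume that it is general. Then $\Phi(z\times\nu)$ is the class of a nodal plane curve with $n+2r$ distinct smooth marked points. The curves of degree $d$ through these points form a projective space, and this space contains a nodal union of lines which is smooth at the points. So $\Phi(z\times\nu)=o$.
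\end{proof}

\begin{lemma}\label{lem:exceptional}
For each $(g,n)$ with $n\ge2$ there is an $h$ with the following property. Let $Z\subseteq\Mbar_{g,n}$ be an irreducible curve with generic graph $\Gamma$. Suppose that $\Gamma$ has a vertex $v$ whose pointed curve is constant along $Z$, and that all other vertices are small. Suppose also that for each vertex $w\ne v$, one of the first two markings is connected to $v$ in $\Gamma\setminus\{w\}$. Then $\tau_h[Z]$ is tautological.
\end{lemma}
\begin{proof}
Apply \eqref{eq:split} with $X=\Mbar_v$. The first term vanishes. In each remaining term a single small vertex $w$ moves, and we glue all the other vertices together. The connected piece containing $v$ gives a $0$-cycle on one of finitely many moduli spaces. It carries one of the first two markings, so it becomes tautological by Proposition \ref{prop:points}. The other pieces consist of small vertices and are already tautological.
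\end{proof}

The lemma applies to curves contracted by $\epsilon$ when $s\ge2$. It also applies to curves of limits over a fixed integral mild pointed curve whose first two points are distinct. In both cases $v$ is the normalisation of the fixed curve, and every other vertex lies over a single point of that curve.

\subsection{One-cycles}

\begin{lemma}\label{lem:plane}
Let $d\ge4$ and $2\le m<d$. There is an $h$ with the following property. Let $B$ be a curve and $\ca D\subseteq B\times\bb P^2$ a flat family of integral curves of degree $d$, with sections $a_1,\dots,a_m$. Suppose that all the pointed fibres are mild, that $a_1$ and $a_2$ are disjoint, and that the generic fibre is nodal with the $a_i$ distinct smooth points. Then $\tau_h$ sends the class of the induced map $B\to\Mbar_{\binom{d-1}2,m}$ to a tautological class.
\end{lemma}
\begin{proof}
The kernel of $H^0(\bb P^2,\ca O(d))\otimes\ca O_B\to\bigoplus_i a_i^*\ca O(d)$ is a subbundle. Let $P\to B$ be its bundle of lines. This is a smooth projective variety, whose general point is a smooth pointed curve by Bertini. Let $\pi\colon\widetilde P\to P$ be the closure of the graph of the rational map to the space of pointed stable maps to $\bb P^2$. Pullback along $\pi$ followed by pushforward defines
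\[
\Theta\colon\CH_1(P)\to\CH_1\bigl(\Mbar_{\binom{d-1}2,m}\bigr).
\]
For a curve $Z\subseteq P$, the refined pullback of $[Z]$ is supported on $\pi^{-1}(Z)$ \cite[\S8.1]{Fu}.

The family $\ca D$ is a section $Z$ of $P$, and $\pi$ is an isomorphism over its generic point. So $\Theta[Z]$ is the class we want, plus a combination of curves of limits over single fibres of $\ca D$. Lemma \ref{lem:exceptional} deals with these curves. It remains to show that $\Theta[Z]$ is tautological.

Choose general points $c_1,\dots,c_m\in\bb P^2$ and $d-m$ general lines. These lines, together with the lines joining $a_i(b)$ to $c_i$, define a second section $Z'$. For $b$ such that the $a_i(b)$ are distinct, the choices for which two lines coincide or four are concurrent have codimension at least $2$. For each of the finitely many other $b$ they have codimension at least $1$, because no three $a_i(b)$ coincide. So all members of $Z'$ are mild. By Lemma \ref{lem:limits}, every point of $\pi^{-1}(Z')$ has only small components. Hence $\Theta[Z']$ is tautological.

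By the projective bundle formula, $[Z]-[Z']$ is a combination of lines in fibres of $P\to B$, which we may take to lie over general points. Such a line is obtained from a member of $Z'$ by moving one of its unmarked lines in a general pencil. These are again mild unions of lines, so the same argument applies.
\end{proof}

\begin{proposition}\label{prop:constant}
Let $C$ be an irreducible stable curve with $s\ge2$ markings, and let $C[n]$ be the fibre of $\Mbar_{g,s+n}\to\Mbar_{g,s}$ over it. There is an $h$ such that $\tau_h$ sends every $1$-cycle on $C[n]$ to a tautological class.
\end{proposition}
\begin{proof}
If $C$ has $l$ nodes and normalisation $C^\nu$, then every curve in $C[n]$ is glued from a curve in $C^\nu[n+2l]$, or in a moduli space of genus zero curves. So we may assume that $C$ is smooth of positive genus.

Choose $\rho$ of degree $r$, a plane model of large degree $d>s+n+2r$, and $N,N'$ as in Lemma \ref{lem:nodes}. Next choose $h$ so that Lemmas \ref{lem:exceptional} and \ref{lem:plane} hold on the finitely many moduli spaces occurring below. We work modulo classes which $\tau_h$ makes tautological, so that $\Phi$ is well defined on $\CH_1$.

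For a $1$-cycle $\tilde z$ on $C[n]$ with image $z$ on $C^n$ we have
\[
\tau^1_N\tilde z\equiv\Phi(z\times Ne)\equiv\tau^1_{N'}\Phi\bigl(z\times(\nu+\rho)\bigr).
\]
It therefore suffices to show that $\Phi(z'\times\nu)\equiv0$ for every $1$-cycle $z'$ on $C^{n+2r}$. By the moving lemma we may assume that $z'$ is an irreducible curve along which the markings, including the $p_i$, are generically distinct smooth points of the plane model, and no three of them ever have the same image. The claim is then Lemma \ref{lem:plane} for a constant family of plane curves. Thus $h+N$ works for all $\tilde z$.
\end{proof}

\begin{proposition}\label{prop:family}
Let $\ca C/B$ be a family over a curve, with $s\ge2$ and moduli map $f\colon B\to\Mbar_{g,s}$. Then $\tau_h\circ f$ is tautological for large $h$.
\end{proposition}
\begin{proof}
Points are covered by Proposition \ref{prop:points}. We work modulo $1$-cycles which some $\tau_h$ makes tautological. Then $\Phi$ is well defined, and by Proposition \ref{prop:constant} it kills every curve lying over a point of $B$. We may replace $B$ by a finite cover.

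Choose $\rho$, of degree $r$, for the geometric generic fibre. Choose a morphism as in Lemma \ref{lem:model} with large $d>s+2r$, and then a chain of rational curves as in Lemma \ref{lem:nodes}. After a finite cover, the chain and all the points involved are defined over the function field $K$ of $B$. The sections $Ne$ and $\nu+\rho+N'e$ are then rationally equivalent modulo curves over points of $B$, so
\[
\tau^1_Nf_*[B]\equiv\tau^1_{N'}\Phi(\nu+\rho).
\]
As before it suffices to show that $\Phi(z\times_B\nu)\equiv0$ for every section $z$ of $\ca C^{2r}$.

The surface $\ca C$ is projective and $\bb Q$-factorial. So each coordinate of $z$ is linearly equivalent on $\ca C_K$ to a rational combination of general very ample divisors of $\ca C$. We may therefore replace $z$ by a component of $D_1\times_B\dots\times_BD_{2r}$ for such divisors $D_i$. Choose these successively. We require that $D_i$ have no component in common with the preimage of the double curve, with the sections $p_l$, or with the earlier divisors. We also require that it miss the finitely many points whose image in $B\times\bb P^2$ lies on the images of two of these sections and earlier divisors. Over the normalisation of the component, the pointed plane models now satisfy the hypotheses of Lemma \ref{lem:plane}.
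\end{proof}

\section{Pencils of high degree}

\subsection{Marked pencils}

\begin{definition}
A \emph{marked pencil} in $|A|$ is a parametrised line $\bb P^1\to|A|$ with smooth general member and reduced base scheme, whose members are integral with at most one node and no other singularities, together with an ordering of its base points.
\end{definition}

Write $n=A^2$ and $2q-2=A^2+A\cdot K_S$. A marked pencil defines a map $\phi\colon\bb P^1\to\Mbar_{q,n}$. A \emph{limit pencil} is a $1$-cycle on $\bb P^1\times\Mbar_{q,n}$ obtained by specialising the graphs of a one-parameter family of marked pencils.

If $H$ is ample and $C_1+C_2\in|mH|$ with $0<C_1\cdot H\le C_2\cdot H$, then the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
C_1\cdot C_2\ \ge\ m\,(C_1\cdot H)-\frac{(C_1\cdot H)^2}{H^2}\ \ge\ \frac m2.
\end{equation}
So if $A$ is at least three times a very ample class, its one-nodal members are irreducible, and a general pencil can be marked.

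\begin{theorem}\label{thm:pencil}
Let $H$ be four times a very ample class on $S$. For all large $a$, the system $|aH|$ has a limit pencil of class $[\bb P^1]\times o+\pt\times z$, with $z\in R_1(\Mbar_{q,n})$.
\end{theorem}

Theorem \ref{thm:intro_pencil} follows by forgetting the markings. Indeed, Lefschetz pencils form an open subset of a Grassmannian, so they and their limits all have the same class in $\CH_1(\Mbar_q)$.

\subsection{Constructing the limit}

Fix a marked pencil $(Y_t)$ in $|H|$, with equations $y_t$, base points $x_1,\dots,x_\ell$ and genus $g_0\ge3$. We may assume that $Y_0$ and $Y_\infty$ are smooth. Choose $h$ large enough for each of the following:
\begin{enumerate}
\item Proposition \ref{prop:points}, in genus at most $g_0$ with at most $3\ell$ markings;
\item Proposition \ref{prop:family}, for the family $(Y_t,x_1,\dots,x_\ell)$;
\item Proposition \ref{prop:constant}, for $(Y_c,x_1,\dots,x_\ell)$ with at most $2\ell$ further markings, for infinitely many $c$.
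\end{enumerate}
The last is possible because $\bb C$ is uncountable. Take any $a\ge3$ with
\begin{equation}\label{eq:budget}
\binom{a-1}2-a+1\ge ah,
\end{equation}
and choose distinct $c_1,\dots,c_{a-1}\ne0,\infty$ as in (3), with $Y_{c_i}$ smooth.

Let $A_i=\{\alpha_i=0\}$ and $A_i'=\{\alpha_i'=0\}$ be general members of $|H|$, for $1\le i<a$. The pencil spanned by
\[
y_0\prod_i\alpha_i\qquad\text{and}\qquad y_\infty\prod_i(\alpha_i+\varepsilon\alpha_i')
\]
has reduced base scheme for general $\varepsilon$. It is therefore a limit of marked pencils, compatibly with any ordering of its base points. As $\varepsilon\to0$ it tends to the line $t\mapsto Y_t+\sum A_i$. Its base points tend to the points of
\begin{equation}\label{eq:positions}
Y_0\cap Y_\infty,\quad Y_0\cap A_i,\quad Y_\infty\cap A_i,\quad A_i\cap A_i',\quad A_i\cap A_l\ \ (i<l),
\end{equation}
those of the last kind occurring twice and the others once.

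With these points, every curve $Y_t+\sum A_i$ is mild. Indeed, the $A_i$ are smooth, meet transversally with no triple intersections, and avoid the base points and the nodes of the $Y_t$. As $H$ separates subschemes of length $3$, each $A_i$ has at most simple tangency with the $Y_t$. The finitely many points of tangency lie on no other $A_l$.

Now let $\alpha_i=y_{c_i}+\lambda\alpha_i''$ with $\alpha_i''$ general, so that the discussion above applies for general $\lambda$. We view the graphs of marked pencils in $\bb P^1\times\Mbar_{q,n}(S,aH)$, the second factor being the space of stable maps. Chow varieties are proper, so after a finite cover of the $\lambda$-line we obtain a family of limits $\Sigma_\lambda$ of these graphs. Every point $(t,f)$ of $\Sigma_\lambda$ is a limit over $Y_t+\sum A_i$ with the points \eqref{eq:positions}. Let $\Sigma$ be a specialisation of $\Sigma_\lambda$ at $\lambda=0$. It still lies in the closure of the set of graphs, so its image in $\bb P^1\times\Mbar_{q,n}$ is a limit pencil.

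\begin{lemma}\label{lem:shape}
Let $(t,f)$ be a point of $\Sigma$.
\begin{enumerate}
\item The map $f$ has $a$ non-contracted components, mapping birationally onto the curves $Y_{c_1},\dots,Y_{c_{a-1}},Y_t$. All other components are small.
\item The component over $Y_{c_i}$ has at most $2\ell$ special points besides the $x_j$. The special points of the component over $Y_t$ are the $x_j$, the preimages of a node, and, if $t$ is one of the $c_i$, at most $\ell$ others.
\item Each $f^{-1}(x_j)$ is a connected curve of arithmetic genus at least $ah$, meeting every non-contracted component once.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $(t,f)$ as the limit of an arc of points $(t(\lambda),f_\lambda)\in\Sigma_\lambda$ with constant graph. Each vertex degenerates separately. By Lemma \ref{lem:limits} the contracted components of $f_\lambda$ are small, so they degenerate to small components. The other components degenerate to the curves listed, together with rational components. This proves (1).

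The special points of the non-contracted components of $f$ are limits of those of $f_\lambda$. The points of $A_i\cap A_l$, $A_i\cap Y_0$ and $A_i\cap Y_\infty$ tend to base points. So do those of $A_i\cap Y_{t(\lambda)}$, unless $t=c_i$. This leaves $A_i\cap A_i'$ and a possible node, and proves (2).

For (3), take a small ball $U$ around $x_j$. For small $\lambda$ the image of $f_\lambda$ meets $U$ in $a$ discs. Those on the $A_i$ meet pairwise, and the last disc meets at least one of them. By Lemma \ref{lem:limits}, the bordered curve $f_\lambda^{-1}(U)$ is connected of arithmetic genus
\[
\sum_{x\in U}\delta_x-a+1\ \ge\ \binom{a-1}2-a+1.
\]
Both properties pass to $f^{-1}(U)$, which is $f^{-1}(x_j)$ with $a$ discs attached. Now use \eqref{eq:budget}.
\end{proof}

\subsection{The limit is tautological}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
We show that every irreducible component and every point of $\Sigma$ has tautological image in $\Mbar_{q,n}$. Lift a component to a map $B\to\prod_v\Mbar_v$. Let $X$ be the product over the $a$ non-contracted vertices, and order the special points of each so that $x_1,x_2$ come first.

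By Lemma \ref{lem:shape}, each of the $a$ maps $f_v\colon B\to\Mbar_v$ is constant, or factors through the pencil $(Y_t,x_1,\dots,x_\ell)$, or lands in some $Y_{c_i}[n']$ with $n'\le2\ell$. By the choice of $h$, every $\tau_h\circ f_v$ is tautological.

Apply \eqref{eq:split}. In its first term, the subcurves over $x_1$ and $x_2$ are tautological points of their moduli spaces. Both have genus at least $ah$. By (T1) we may replace each of them by a curve with only rational components which has a copy of $T_h$ on each of its $a$ legs leading to a non-contracted vertex. The first term is therefore glued from $(\tau_h\circ f_v)_{v*}[B]$ and tautological points. It is tautological by Lemma \ref{lem:product}.

In any other term a single small vertex moves, so one of the two subcurves over $x_1,x_2$ is a tautological point. Make the same replacement for that subcurve. Proposition \ref{prop:points} then makes the $0$-cycle on $X$ tautological, and hence the term is tautological. This last argument also applies to every point of $\Sigma$.
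\end{proof}

\section{From pencils to linear systems}

In this section $A=aH_0$ with $H_0$ very ample, $a\ge3$ and $A\cdot K_S<A^2$. We fix $j\ge0$, $b\ge j+2$, and a marked pencil in $|A|$ spanned by sections $u,v$. A divisor $D=\{F=0\}$ of degree $b$ on $\bb P^1$ gives a curve
\[
C_D=\{F(u,v)=0\}\in|bA|.
\]
Fix a reduced divisor $D_0$ of degree $b-j$ on $\bb P^1$, and put $T=(\bb P^1)^j$. Let $\ca E\subseteq T\times\bb P^1$ be the family of divisors $t_1+\dots+t_j+D_0$. Then $T$ maps with degree $j!$ onto a linear subspace of $|bA|$.

\subsection{Sums of members are unobstructed}

\begin{lemma}\label{lem:unobstructed}
For every member $D$ of $\ca E$, the curve $C=C_D$ lies in $\ca U_g$.
\end{lemma}
\begin{proof}
The curve is a smoothable local complete intersection, with obstruction space $H^1(C,\ca T^1)$. Here $\ca T^1$ is the restriction of $\ca O_S(C)$ to the subscheme defined by a local equation of $C$ and its derivatives. This subscheme contains the divisor $C'=C-C_{\mathrm{red}}$ and agrees with it away from finitely many points. So $H^1(\ca T^1)=H^1(\ca O_{C'}(bA))$.

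The divisor $C'$ is a sum of at most $j$ members $Y'$ of the pencil. Hence $\ca O_{C'}(bA)$ is filtered by sheaves $\ca O_{Y'}((b-i)A)$ with $i<j$. These are line bundles of degree at least $2A^2>2q-2$ on integral curves of genus $q$, so they have no $H^1$.
\end{proof}

\subsection{Rebuilding the curves without the surface}

Let $M\subseteq\Mbar_{q,n}$ be the smooth quasi-projective variety of pointed curves without automorphisms. The map $\phi$ lands in $M$. To see this, suppose that a non-trivial automorphism $\sigma$ of a member fixes the base points. It moves some ratio $x$ of sections of $H_0$ which is regular at these points. Then $x-\sigma^*x$ has at most $2A\cdot H_0$ poles and at least $A^2=aA\cdot H_0$ zeros, which is impossible.

For a relative divisor $D\subseteq\bb P^1_R$ of degree $b$ over a ring $R$, put
\[
N=\Spec\bigoplus_{0\le i<b}H^0(D,\ca O(i)),\qquad
N'=\Spec\bigoplus_{0\le i<b}H^0(\bb P^1_R,\ca O(i)),
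\]
where products of degree at least $b$ are zero. Thus $N$ is a thickening of the zero section in $\ca O(-1)|_D$, and $N'$ is a thickening of the origin in $\bb A^2_R$. Restriction of sections defines a finite map $N\to N'$. On rings it is injective with locally free cokernel.

\begin{definition}
Let $\ca H\to T$ parametrise the following data over a member $D$ of $\ca E$: a map $D\to M$, with corresponding pointed curve $\ca Y\to D$; and for each marking, an isomorphism over $D$, respecting the sections, between $N$ and the subscheme of $\ca Y$ defined by the $b$th power of the ideal of that marking.
\end{definition}

The scheme $\ca H$ is the Weil restriction along $\ca E\to T$ of a smooth quasi-projective $\ca E$-scheme, so it is smooth and quasi-projective over $T$. It depends only on $q,n,j,b$ and $D_0$.

Pinching $\ca Y$ along the $n$ maps $N\to N'$ \cite{Fe} gives a proper curve over $\ca H$. Its structure sheaf is the kernel of a surjection from $\ca O_{\ca Y}$ onto $n$ copies of $\ca O_N/\ca O_{N'}$. It is therefore flat, and its formation commutes with base change. Let $\ca H^\circ\subseteq\ca H$ be the open subset over which it lies in $\ca U_g$.

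\begin{lemma}\label{lem:section}
The marked pencil defines a section $T\to\ca H^\circ$, along which the pinched curve is the family $(C_D)$.
\end{lemma}
\begin{proof}
Take $\phi|_D$, so that $\ca Y$ is the preimage of $D$ in the blowup of $S$ at the base points. After trivialising $A$ near a base point, $u$ and $v$ are local coordinates. They identify the blowup formally with the total space of $\ca O(-1)$, which gives the required isomorphisms.

The map $\ca Y\to C_D$ is finite and is an isomorphism away from the base points. At a base point it is given on completions by the inclusion
\[
R[[u,v]]/(F)\subseteq\prod_{i\ge0}H^0(D,\ca O(i)),
\]
which is an equality in degrees at least $b-1$. So $C_D$ is the pinched curve. The section lands in $\ca H^\circ$ by Lemma \ref{lem:unobstructed}.
\end{proof}

\subsection{Removing the jets}

Evaluating $D\to M$ at the $t_i$ and at the points of $D_0$ gives a map $\mathrm{ev}\colon\ca H\to T\times M^b$.

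\begin{lemma}\label{lem:jets}
The pullback $\CH^*(T\times\Mbar_{q,n}^{\,b}\times Y)\to\CH^*(\ca H^\circ\times Y)$ is surjective.
\end{lemma}
\begin{proof}
By excision we may replace $\Mbar_{q,n}$ by $M$, and $\ca H^\circ$ by $\ca H$. Stratify $T$ by the coincidences among the $t_i$ and the points of $D_0$. Over a stratum $T'$, the divisor $\ca E$ is a disjoint union of thickened sections, say $c$ of them.

Extensions of a map to the smooth variety $M$ by one order form a torsor under a vector bundle. The isomorphisms in the definition of $\ca H$ are likewise built from torsors under $\bb G_m$ and vector bundles. Hence $\ca H|_{T'}\to T'\times M^c$ is a tower of such torsors, and pullback along it is surjective on Chow groups, also after multiplying by $Y$. So every class on $\ca H|_{T'}\times Y$ is the restriction of $\mathrm{ev}^*\beta$ for some class $\beta$ on $T\times M^b\times Y$.

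As $\ca H\to T$ is smooth, the pushforward to $\ca H\times Y$ of the restriction of $\mathrm{ev}^*\beta$ to $\ca H|_{\overline{T'}}\times Y$ is $\mathrm{ev}^*([\overline{T'}]\cdot\beta)$. By excision and induction over the strata, these pushforwards span $\CH^*(\ca H\times Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $a_0$ so that Theorem \ref{thm:pencil} and the hypotheses of this section hold for all multiples $A$ of $a_0H$. Pull $\ca F$ back to $\ca H^\circ\times Y$. By Lemma \ref{lem:jets}, its Chern character is the pullback of a class $\beta$ on $T\times\Mbar_{q,n}^{\,b}\times Y$, which we choose without reference to $S$.

The graph of $\phi$ has class $[\bb P^1]\times z_0+\pt\times z_1$, where $z_0$ is the class of a member and $z_1=\phi_*[\bb P^1]$. The image of $[T]$ in $T\times\Mbar_{q,n}^{\,b}$ is the exterior product of $j$ copies of this class and $b-j$ copies of $z_0$. Lemma \ref{lem:section} and the projection formula give
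\begin{equation}\label{eq:formula}
\langle\ca F\rangle_j(S,bA)=\frac1{j!}\,\beta_*\Bigl(\bigl([\bb P^1]\times z_0+\pt\times z_1\bigr)^{\times j}\times z_0^{\times(b-j)}\Bigr),
\end{equation}
where $\beta_*$ denotes the action of $\beta$ as a correspondence to $Y$.

This holds for every marked pencil, and hence by specialisation for every limit pencil. By Theorem \ref{thm:pencil} we may therefore take $z_0=o$ and $z_1$ tautological. Specialisation does not change the homology class of $z_1$. Its intersection numbers are those of a marked pencil:
\[
\psi_i\cdot z_1=1,\qquad
\lambda_1\cdot z_1=\frac{K_S^2+c_2(S)}{12}+q-1,\qquad
\delta_{\mathrm{irr}}\cdot z_1=c_2(S)+n+4(q-1),
\]
and zero on all other boundary divisors. Since $q\ge3$, these classes form a basis of $H^2(\Mbar_{q,n})$ \cite{AC}. By Lemma \ref{lem:R1}, the Chow class $z_1$ is thus an affine-linear function of $K_S^2$ and $c_2(S)$, depending only on $q$ and $n$. Substituting into \eqref{eq:formula} gives $Q$.
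\end{proof}

\section{Severi cycles}

It remains to express the Severi cycle in the form $\langle\ca F\rangle_j$. Put $j=k+\delta$ and $Y=\Mbar_{g-\delta}$. Let $\ca V\subseteq\ca U_g$ be the locus of integral curves with exactly $\delta$ nodes and no other singularities. It is smooth and locally closed of codimension $\delta$, and normalisation defines a graph morphism $\ca V\to\ca U_g\times Y$. Let $\ca W$ be the closure of its image. Choose a coherent sheaf $\ca F$ supported on $\ca W$ which extends the pushforward of $\ca O_{\ca V}$. It is perfect because $\ca U_g\times Y$ is smooth.

\begin{lemma}\label{lem:severi}
Let $H$ be ample. For $m\gg0$, the component of dimension $k$ of $\langle\ca F\rangle_j(S,mH)$ is $\Sev_{k,\delta}(S,mH)$.
\end{lemma}
\begin{proof}
Take $m>2j$ so large that $L=mH$ is $(2j+1)$-very ample and $g\ge j+3$. Let $U\subseteq|L|$ be the open set of reduced curves of total delta invariant at most $j$. These curves are integral by \eqref{eq:hodge}, and a general $P$ of dimension $j$ lies in $U$ by \cite[Proposition 2.1]{KST}. Their total Tjurina number is at most $2j$. So at each such curve $C$ the germ of $U$ is smooth over the product $\Delta$ of the miniversal deformation spaces of the singularities of $C$. The same holds for a versal deformation of $C$ in $\ca U_g$.

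The fibre of $\ca W$ over $C$ consists of the stable limits of normalisations of $\delta$-nodal deformations of $C$. Each limit is the normalisation of $C$ with pointed curves attached at the preimages of the singularities, and the attached curves are determined by the induced arc in $\Delta$. Every arc in $\Delta$ occurs, and the gluing maps are finite. So the dimension of the fibre depends only on the analytic types of the singularities of $C$.

Consequently the locus outside $\ca V$ where the fibre has dimension at least $i\ge0$ is locally pulled back from $\Delta$. It has codimension greater than $\delta+i$ in $\ca U_g$, since the graph is dense in $\ca W$. It therefore has codimension greater than $\delta+i$ in $U$, and in a general $P$. Hence the part of the support of $\ca F|_{P\times Y}$ not lying over $\ca V$ has dimension less than $k$.

A general $P$ is also transverse to $\ca V$. So near the $\delta$-nodal locus of $P$, the complex $\ca F|_{P\times Y}$ is the pushforward of the structure sheaf of that locus along the graph morphism. The leading term of its Chern character is then the class of the closure of the graph.
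\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $a_0$ as in Theorem \ref{thm:general} for both surfaces. Let $m=a_0b$, with $b\ge k+\delta+2$ large enough for Lemma \ref{lem:severi} to hold on both. The sheaf $\ca F$ depends only on $g$ and $\delta$. The two Severi cycles are therefore the components of dimension $k$ of the same polynomial $Q$, evaluated at the same pair of integers.
\end{proof}

\end{document}
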